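\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\G}{\mathbf G}
\newcommand{\HH}{\mathbf H}
\newcommand{\XX}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the Poisson approximation for large contours\\
in the low-temperature Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take the ``$+$'' state of the Ising model in dimension $d\ge2$ at inverse
temperature $\be>\be^*$, where $\sum_{\theta\ni0}e^{-\be^*|\theta|}=1$.
Suppose that the contours of length at least $N$ which meet a set $V$ have
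mean number $\lambda$. Ferrari and Picco showed that, for each
$\be'\in(\be^*,\be)$, these contours are within total variation distance
$O(N^{d+1}\lambda e^{-(\be-\be')N})$ of a Poisson process. We give an
elementary proof, which also removes the factor $N^{d+1}$ and gives a
constant depending only on $d$ and $\be'$. The contours are replaced by
Poisson variables one at a time, shortest first. The cost of a replacement is
bounded using only the Peierls estimate, the Markov property and the FKG
inequality.
\end{abstract}

\section{Introduction}

In the ``$+$'' phase of the Ising model at low temperature, the minus spins
form droplets bounded by Peierls contours. Long contours are rare and distant
ones hardly interact, so one expects the long contours in a big region to be
scattered like a Poisson process. Ferrari and Picco \cite{fp} proved this,
with an error exponentially small in the length. Their proof combines the
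Chen--Stein method with a space-time construction of the contour measure as
the equilibrium of a loss network. We show that neither tool is needed. The
reason is that a contour $\ga$ can influence distant spins only through a long
path of minus spins. Such a path is enclosed by a \emph{single} long contour
close to $\ga$, and the Peierls estimate makes that unlikely. Section 2
contains the definitions, the theorem and a discussion of earlier work.
Section 3 collects the textbook facts about spins that we use. The proof is in
Section 4.

\section{Definitions and the main result}

Let $d\ge2$. A \emph{cell} is a closed unit cube of $\R^d$ with vertices in
$\Z^d$, and a \emph{plaquette} is a $(d-1)$-dimensional face of a cell.
Plaquettes with a common $(d-2)$-dimensional face are \emph{adjacent}. A set
of plaquettes is \emph{closed} when each $(d-2)$-dimensional face lies in an
even number of its members. A \emph{contour} $\ga$ is a finite nonempty closed
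set of plaquettes which is connected under adjacency. Its \emph{length}
$|\ga|$ is its number of plaquettes. We also view $\ga$ as a subset of $\R^d$,
where all distances and diameters are taken in the supremum norm. Two contours
are \emph{compatible} when their union is not connected under adjacency.

For $\Lambda=[-L,L]^d$, a configuration is a family of pairwise compatible
contours contained in $\Lambda$. We identify it with its indicator function
$\eta$, call $\ga$ \emph{present} if $\eta(\ga)=1$, and give it the
probability
\[
  \mu_\Lambda(\eta)=\frac1{Z_\Lambda}
  \exp\Bigl(-\be\sum_\ga|\ga|\,\eta(\ga)\Bigr).
\]
The weak limit $\mu$ of $\mu_\Lambda$ as $L\to\infty$ is the contour measure
of the ``$+$'' state. Put $p_\ga=\mu(\eta(\ga)=1)$. As in \cite{fp}, let
$\alpha_0(\be)=\sum_{\theta\ni0}e^{-\be|\theta|}$ and let $\be^*$ solve
$\alpha_0(\be^*)=1$. Write $c_m$ for the number of contours of length $m$,
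counted up to translation. Each contour has a translate containing $0$, so
\begin{equation}\label{count}
  \sum_m c_m\,e^{-\be^*m}\le1 .
\end{equation}
This is the only property of $\be^*$ used in the proof. It remains true if
$\theta\ni0$ is read as ``$\theta$ contains a fixed plaquette''.

Given $N>0$ and $V\subset\Z^d$, set
\[
  \G=\{\ga:\ |\ga|\ge N,\ \ga\cap V\ne\emptyset\},\qquad
  \lambda=\sum_{\ga\in\G}p_\ga ,
\]
and assume $\lambda<\infty$. Let $\XX=(\eta(\ga):\ga\in\G)$ under $\mu$, and
let $\Y=(Y(\ga):\ga\in\G)$ consist of independent Poisson variables with means
$p_\ga$. We write $\LL(\cdot)$ for a law and normalize the total variation
distance as in \cite{agg}:
\[
  \|P-Q\|=2\sup_F\,\bigl(P(F)-Q(F)\bigr).
\]
For discrete laws this equals $\sum_z|P(z)-Q(z)|$.

\begin{thm}\label{main}
Let $\be^*<\be'<\be$. For all $N$ and $V$ as above,
\begin{equation}\label{bound}
  \|\LL(\XX)-\LL(\Y)\|\;\le\;
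  10\,\Bigl(\frac{2d}{\be'-\be^*}\Bigr)^{d}\,\lambda\,e^{-(\be-\be')N}.
\end{equation}
\end{thm}

Theorem 1 of \cite{fp} has the same hypotheses and the right hand side
$M(\be,\be')N^{d+1}\lambda e^{-(\be-\be')N}$. At the end of Section 4 we check
that \eqref{bound} also yields the particular value of $M(\be,\be')$ printed
there once $N$ exceeds an explicit threshold, and that this value cannot hold
without some restriction on $N$.

To prove the theorem we list the contours of $\G$ and replace each
$\eta(\ga)$ in turn by $Y(\ga)$. The cost of one step is $p_\ga$ times the
influence of $\ga$ on the contours not yet replaced, plus a term of order
$p_\ga^2$ (Lemma \ref{replace}). The order of the list matters. A contour
much longer than $N$ has a large neighborhood, which may well contain a
contour of length $N$. In \cite{fp} such contours are handled by cutoffs,
which require a lower bound on $p_\ga$ and an upper bound on $|V|$. We list
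the contours by increasing length, so that $\ga$ is compared only with
contours at least as long as itself. Its influence on those is uniformly small
(Lemma \ref{influence}), and $V$ plays no role.

The ingredients are classical. Poisson approximation by successive
conditioning is due to Freedman \cite{fr} and Serfling \cite{se}, and Lemma
\ref{replace} is Serfling's bound written for vectors. Deriving mixing of the
``$+$'' state from the absence of long minus paths is also a known idea: see
Burton and Steif \cite{bs}, the related disagreement percolation of van den
Berg and Maes \cite{bm}, and the survey \cite{ghm}. Lemma \ref{cluster} is a
form of it that needs no coupling. Both lemmas are proved below. What we add
is the ordering by length, together with Lemma \ref{influence}, in which one
Peierls sum controls the dependence at short and at long range.

The only earlier proof that we know is that of \cite{fp}. It uses the
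Chen--Stein theorem of Arratia, Goldstein and Gordon \cite{agg}, and the loss
network and coupling of clans of Fern\'andez, Ferrari and Garcia \cite{ffg}.
The latter paper also gives a Poisson limit for contours of fixed length as
$\be\to\infty$. Later results rest on Stein's method as well. Coupier
\cite{cp} treats local patterns of Ising spins, Couronn\'e \cite{co} treats
large finite FK clusters under ratio weak mixing, and Last and Otto \cite{lo}
treat thinnings of Gibbs point processes through a disagreement coupling with
the Palm measure. Unlike the loss network, our argument relies on the
ferromagnetic spins and does not apply to general contour weights.

\section{Spin representation}

In this section and in Lemmas \ref{cluster} and \ref{influence}, the box
$\Lambda$ is fixed and $\PP=\mu_\Lambda$. We recall the usual correspondence
between contours and spins; see \cite[Chapter 3]{fv} for background on the
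Ising model.

Two cells are \emph{neighbors} if they share a plaquette. Each contour
$\theta$ is the boundary of a unique finite set of cells $\Int\theta$. These
are the cells from which a path of neighbors to infinity crosses $\theta$ an
odd number of times. Give the cell $x$ the spin
\begin{equation}\label{spin}
  \sigma_x=(-1)^{\#\{\theta\,:\ \eta(\theta)=1,\ x\in\Int\theta\}} .
\end{equation}
This is a bijection onto the spin configurations equal to $+$ outside
$\Lambda$. The present contours are the connected components of the set of
plaquettes separating opposite spins. Thus $\PP$ is the nearest-neighbor
ferromagnetic Ising measure with coupling $\be/2$ and ``$+$'' boundary
condition. We write $\sigma_S$ for the spins in a set of cells $S$. A
\emph{minus path} is a sequence of one or more cells, all with spin $-$, in
which consecutive cells are neighbors. We use five facts.

\medskip\noindent\textbf{(a) Locality.}
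\emph{The variable $\eta(\theta)$ is determined by the spins of the cells of
$\Lambda$ that meet $\theta$.} Indeed, $\theta$ is present exactly when its
plaquettes separate opposite spins and no other plaquette adjacent to them
does.

\medskip\noindent\textbf{(b) Enclosure.}
\emph{The set $\theta\cup\Int\theta$ has diameter at most $|\theta|$, and
every minus path lies in $\Int\theta$ for some present contour $\theta$.} The
first claim holds because $\theta$ is a connected union of $|\theta|$ sets of
diameter one, and $\Int\theta$ lies in the smallest box containing $\theta$.
For the second, \eqref{spin} puts the first cell of the path in $\Int\theta$
for some present $\theta$. The path cannot cross $\theta$, since the spin
changes there.

\medskip\noindent\textbf{(c) Peierls estimate.}
\emph{For $\ga\subset\Lambda$ and $\theta\ne\ga$, both $\PP(\eta(\theta)=1)$
and $\PP(\eta(\theta)=1\mid\eta(\ga)=1)$ are at most $e^{-\be|\theta|}$.}
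Indeed, erasing $\theta$ from the configurations that contain it is injective,
leaves $\eta(\ga)$ unchanged and multiplies the weight by $e^{\be|\theta|}$.

\medskip\noindent\textbf{(d) Markov property.}
\emph{The conditional law of the spins in a set of cells, given all the other
spins, depends only on the spins of the cells neighboring that set.}

\medskip\noindent\textbf{(e) Monotonicity.}
\emph{For sets $S,W$ of cells of $\Lambda$, the probability
$\PP(\sigma_W\equiv+\mid\sigma_S=\tau)$ is nondecreasing in
$\tau\in\{-,+\}^S$.} The FKG inequality \cite{fkg,fv} states that increasing
events are positively correlated under a finite-volume ferromagnetic Ising
measure with any boundary condition. For $x\in S$, apply it to
$\{\sigma_x=+\}$ and $\{\sigma_W\equiv+\}$ with the spins in $S\setminus\{x\}$
fixed. This gives monotonicity in $\tau_x$.

\section{Proof of the theorem}

We need three lemmas. The first says that a minus cluster which avoids $S$ is
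most likely when all the spins in $S$ are $+$.

\begin{lem}\label{cluster}
Let $S,T$ be sets of cells of $\Lambda$, and let $K$ be the set of cells
joined to $T$ by a minus path. Let $A$ be a nonempty event determined by
$\sigma_S$. Then for every set of cells $k$ disjoint from $S$,
\[
  \PP(K=k\mid A)\;\le\;\PP(K=k\mid\sigma_S\equiv+).
\]
\end{lem}

\begin{proof}
By averaging we may take $A=\{\sigma_S=\tau\}$. We may also assume that the
left side is positive, so that every connected component of $k$ contains a
cell of $T$. Let $W$ be the set of cells of $\Lambda$ outside $k$ which belong
to $T$ or have a neighbor in $k$. Then
$\{K=k\}=\{\sigma_k\equiv-,\ \sigma_W\equiv+\}$, and hence
\[
  \PP(K=k\mid\sigma_S=\tau)
  =\PP(\sigma_k\equiv-\mid\sigma_W\equiv+,\ \sigma_S=\tau)\;
   \PP(\sigma_W\equiv+\mid\sigma_S=\tau).
\]
The conditioning in the first factor involves no spin of $k$ and makes every
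spin neighboring $k$ equal to $+$. By (d), this factor is unchanged when
$\tau$ is replaced by the all-plus configuration. By (e), the second factor
does not decrease.
\end{proof}

All errors will be expressed through the nonincreasing function
\[
  \vep(n)=\sum_{m\ge n}(5m)^d\,c_m\,e^{-\be m}.
\]

\begin{lem}\label{influence}
Let $\ga\subset\Lambda$ be a contour of length $n$. Let $\HH$ be a family of
contours in $\Lambda$, all different from $\ga$ and of length at least $n$,
and let $Z=(\eta(\theta):\theta\in\HH)$. Then, under $\PP$,
\[
  \|\LL(Z\mid\eta(\ga)=1)-\LL(Z)\|\;\le\;4\,\vep(n).
\]
\end{lem}

\begin{proof}
Call a contour $\theta$, in $\HH$ or not, \emph{near} if
\[
  \theta\ne\ga,\qquad|\theta|\ge n,\qquad\dist(\theta,\ga)\le|\theta| .
\]
A contour of length $m\ge n$ has at most $(5m)^d$ near translates. Indeed, its
diameter is at most $m$ and that of $\ga$ is at most $n$, so each coordinate
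of the translation is confined to an interval of length $m+n+2m\le4m$. Let $D$
be the event that some near contour is present. Let $A$ be either the event
$\{\eta(\ga)=1\}$ or the whole space. In both cases (c) gives
\begin{equation}\label{bad}
  \PP(D\mid A)\le\vep(n).
\end{equation}

Let $S$ be the set of cells of $\Lambda$ that meet $\ga$. By (a), $A$ is
determined by $\sigma_S$. Let $T$ be the set of cells of $\Lambda$ containing
a point at distance greater than $n$ from $\ga$, and define $K$ as in Lemma
\ref{cluster}. We make two observations.

\emph{Outside $D$, the set $K$ is disjoint from $S$.} Otherwise a minus path
joins $S$ to $T$. By (b) it lies in $\Int\theta$ for a present contour
$\theta$. Then $\Int\theta$ contains a point of $\ga$ and a point at distance
greater than $n$ from $\ga$. The diameter bound in (b) gives $|\theta|>n$, so
that $\theta\neq\ga$, and also $\dist(\theta,\ga)\le|\theta|$. Thus $\theta$
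is near and $D$ occurs.

\emph{Outside $D$, we have $Z=\varphi(K)$ for a deterministic function
$\varphi$.} If $\theta\in\HH$ is near, then $\eta(\theta)=0$ outside $D$. If it
is not near, then $\dist(\theta,\ga)>n$, so all the cells of $\Lambda$ meeting
$\theta$ belong to $T$. By (a), $\eta(\theta)$ is then a function of
$\sigma_T$. Finally $\sigma_T$ is a function of $K$, because the minus cells
of $T$ are those of $K\cap T$.

Let $Q$ be the law of $\varphi(K)$ under $\PP(\,\cdot\mid\sigma_S\equiv+)$.
The two observations, \eqref{bad} and Lemma \ref{cluster} give, for every
$F\subset\{0,1\}^{\HH}$,
\[
  \PP(Z\in F\mid A)\;\le\;\PP(D\mid A)
  +\sum_{k:\ k\cap S=\emptyset,\ \varphi(k)\in F}\PP(K=k\mid A)
  \;\le\;\vep(n)+Q(F).
\]
Hence $\|\LL(Z\mid A)-Q\|\le2\vep(n)$. The law $Q$ is the same for both
choices of $A$, so the triangle inequality finishes the proof.
\end{proof}

\begin{lem}\label{replace}
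Let $X_1,\dots,X_r$ be $\{0,1\}$-valued random variables with means $q_i>0$,
and put $Z_i=(X_{i+1},\dots,X_r)$. Let $Y_1,\dots,Y_r$ be independent Poisson
variables with the same means. Then
\[
  \|\LL(X_1,\dots,X_r)-\LL(Y_1,\dots,Y_r)\|\;\le\;
  2\sum_{i=1}^r q_i\,\Bigl(\|\LL(Z_i\mid X_i=1)-\LL(Z_i)\|+q_i\Bigr).
\]
\end{lem}

\begin{proof}
Take the $Y$'s independent of the $X$'s, and pass from one vector to the other
through $(Y_1,\dots,Y_i,X_{i+1},\dots,X_r)$, $0\le i\le r$. Step $i$ changes
the law by
\[
  \|\LL(X_i,Z_i)-\LL(Y_i)\otimes\LL(Z_i)\|\le
  \|\LL(X_i,Z_i)-\LL(X_i)\otimes\LL(Z_i)\|+\|\LL(X_i)-\LL(Y_i)\|.
\]
The signed measure in the first term on the right has mass
$q_i\,[\PP(Z_i=z\mid X_i=1)-\PP(Z_i=z)]$ at $(1,z)$ and the opposite mass at
$(0,z)$. Its norm is therefore $2q_i\|\LL(Z_i\mid X_i=1)-\LL(Z_i)\|$. The law
of $X_i$ exceeds that of $Y_i$ only at the point $1$, so the second term
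equals $2q_i(1-e^{-q_i})\le2q_i^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take finitely many distinct contours $\ga_1,\dots,\ga_r$ of $\G$, numbered so
that $N\le|\ga_1|\le\dots\le|\ga_r|$, and a box $\Lambda$ containing them.
Apply Lemma \ref{replace} to $X_i=\eta(\ga_i)$ under $\mu_\Lambda$. Thanks to
the ordering, Lemma \ref{influence} applies to $\ga_i$ and
$\HH=\{\ga_{i+1},\dots,\ga_r\}$, and gives
$\|\LL(Z_i\mid X_i=1)-\LL(Z_i)\|\le4\vep(N)$. By (c),
$q_i\le e^{-\be|\ga_i|}\le\vep(N)$. The distance in Lemma \ref{replace} is
thus at most $10\,\vep(N)\sum_iq_i$.

Let $L\to\infty$. The law of $(X_1,\dots,X_r)$ converges and
$q_i\to p_{\ga_i}$. So the restrictions of $\XX$ and $\Y$ to
$\{\ga_1,\dots,\ga_r\}$ have laws at distance at most $10\lambda\vep(N)$. Each
of $\XX$ and $\Y$ vanishes on the rest of $\G$ except with probability at most
$\lambda-\sum_ip_{\ga_i}$, which tends to zero as the finite family exhausts
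$\G$. Therefore
\begin{equation}\label{general}
  \|\LL(\XX)-\LL(\Y)\|\;\le\;10\,\lambda\,\vep(N).
\end{equation}
Finally put $a=\be'-\be^*$. For all $m$ we have
$(5m)^de^{-am}\le(5d/(ea))^d\le(2d/a)^d$, so by \eqref{count}
\[
  \vep(N)=\sum_{m\ge N}(5m)^de^{-am}\;e^{-(\be-\be')m}\;c_me^{-\be^*m}
  \;\le\;\Bigl(\frac{2d}a\Bigr)^d e^{-(\be-\be')N}.
\]
With \eqref{general} this proves \eqref{bound}.
\end{proof}

\noindent\textbf{Range of validity.}
The proof of \eqref{general} uses neither $V$ nor the condition $\be>\be^*$.
It applies to any family of contours of length at least $N$. Moreover
$\vep(N)$ decays exponentially for every $\be$ above the Peierls value
$\inf\{b:\alpha_0(b)<\infty\}$.

\medskip\noindent\textbf{The constant.}
With $\rho=\alpha_0(\be)$ and $\rho'=\alpha_0(\be')$, the constant printed in
\cite{fp} is
\[
  M(\be,\be')=10\,\frac{(\be+\rho)^d}{(\be-\be')^{2d+2}}
  \left(\frac{d^d}{(\be'-\be^*)^d}+\frac{2(\log(2d-1))^2}{(1-\rho')^2}\right).
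\]
Dropping the second summand and using $\be+\rho\ge\be-\be'$, we get
\[
  M(\be,\be')\,N^{d+1}\;\ge\;10\Bigl(\frac{2d}{\be'-\be^*}\Bigr)^d
  \qquad\text{whenever}\quad N^{d+1}\ge2^d(\be-\be')^{d+2}.
\]
So for large $N$, which is the setting of \cite{fp}, the bound \eqref{bound}
implies theirs with this very constant. For the remaining $N$ it implies
theirs with the constant of \eqref{bound} in place of $M(\be,\be')$.

The printed value cannot serve for all $N$ and $\be$. Take $N=2d$ and
$V=\{0\}$, fix $\be'$ and let $\be\to\infty$. Every contour has length at
least $2d$, so $\lambda\le\alpha_0(\be)\le e^{-2d(\be-\be^*)}$, and the printed
bound is $O(\be^{-d-2}e^{-4d\be})$. Now let $\ga$ be the boundary of a cell
containing $0$. Then $e^{2d\be}p_\ga$ is the probability that all present
contours are compatible with $\ga$, which is at least $1-2^d\alpha_0(\be)$ by
(c) and so tends to one. Since $\eta(\ga)\le1$, the distance between the two
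laws is at least the probability that $Y(\ga)=2$. This is asymptotic to
$\frac12e^{-4d\be}$, and eventually exceeds the printed bound.

\begin{thebibliography}{99}

\bibitem{agg} R. Arratia, L. Goldstein and L. Gordon, Two moments suffice for
Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989)
9--25.

\bibitem{bm} J. van den Berg and C. Maes, Disagreement percolation in the
study of Markov fields, \emph{Ann. Probab.} 22 (1994) 749--763.

\bibitem{bs} R. M. Burton and J. E. Steif, Quite weak Bernoulli with
exponential rate and percolation for random fields, \emph{Stochastic Process.
Appl.} 58 (1995) 35--55.

\bibitem{cp} D. Coupier, Two sufficient conditions for Poisson approximations
in the ferromagnetic Ising model, \emph{Ann. Appl. Probab.} 18 (2008)
1326--1350.

\bibitem{co} O. Couronn\'e, Poisson approximation for large clusters in the
supercritical FK model, arXiv:0705.3781.

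\bibitem{ffg} R. Fern\'andez, P. A. Ferrari and N. L. Garcia, Loss network
representation of Peierls contours, \emph{Ann. Probab.} 29 (2001) 902--937;
arXiv:math/9806131.

\bibitem{fp} P. A. Ferrari and P. Picco, Poisson approximation for
large-contours in low-temperature Ising models, arXiv:math/9912136.

\bibitem{fkg} C. M. Fortuin, P. W. Kasteleyn and J. Ginibre, Correlation
inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22
(1971) 89--103.

\bibitem{fr} D. Freedman, The Poisson approximation for dependent events,
\emph{Ann. Probab.} 2 (1974) 256--269.

\bibitem{fv} S. Friedli and Y. Velenik, \emph{Statistical Mechanics of Lattice
Systems: A Concrete Mathematical Introduction}, Cambridge University Press,
2017.

\bibitem{ghm} H.-O. Georgii, O. H\"aggstr\"om and C. Maes, The random geometry
of equilibrium phases, in \emph{Phase Transitions and Critical Phenomena},
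Vol.~18, Academic Press, 2001; arXiv:math/9905031.

\bibitem{lo} G. Last and M. Otto, Disagreement coupling of Gibbs processes
with an application to Poisson approximation, arXiv:2104.00737.

\bibitem{se} R. J. Serfling, A general Poisson approximation theorem,
\emph{Ann. Probab.} 3 (1975) 726--731.

\end{thebibliography}
\end{document}
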